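\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\ext}{\Gamma^{\mathrm{ext}}}

\title{Trembles and Correlation in Sequential Games:\\ A Short Proof of Polynomial-Time Computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marchesi and Gatti introduced the \emph{extensive-form perfect correlated equilibrium} (EFPCE) and stated that one can be found in polynomial time in $n$-player games with chance.
Their algorithm computes a limit, as trembles vanish, of correlation devices that resist trigger deviations in perturbed games.
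We give a short, self-contained proof that such a limit can be computed exactly in polynomial time.
The proof replaces their linear program with one inequality per pair of actions, and it solves these inequalities for a single tremble size.
We also show that the theorem cannot be read as a statement about their axiomatic definition, which keeps the device fixed while the trembles vanish.
Under that definition, finding an EFPCE is $\PPAD$-hard already in bimatrix games.
\end{abstract}

\section{Introduction}

A \emph{Nash equilibrium} (NE) is hard to compute even with two players~\citep{cdt}, and this is one reason for the interest in \emph{correlation}.
In a \emph{correlated equilibrium} (CE)~\citep{aumann}, a device privately recommends actions that no player wants to disobey.
The \emph{ellipsoid against hope} (EAH) algorithm finds a CE in polynomial time in many succinct games~\citep{pr,jlb}.
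For sequential games, \citet{vsf} define the \emph{extensive-form correlated equilibrium} (EFCE), in which recommendations arrive one move at a time, and \citet{hvs} extend EAH to it.

An EFCE may recommend poor actions off the equilibrium path.
The classical remedy is the \emph{perfect equilibrium} (PE) of \citet{selten}, which lets players tremble.
\citet{dm} apply it to CEs of normal-form games, and \citet{mg} apply it to EFCEs, obtaining the EFPCE.
The main theorem of the latter work is a polynomial-time algorithm for $n$-player games with chance.
Its proof dualizes the best-response problem of each trigger agent, obtaining a \emph{trembling} linear program (LP) with two families of auxiliary variables.
It then adapts the separation oracle of \citet{hvs} to this LP, and it adapts the iterative method of \citet{fgs} to pass to the limit.

We know of no later proof of the theorem.
The closest simplification is the general framework of \citet{fp} for linear deviations.
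To use it here, one would still have to describe a polytope of perturbed deviations, compute their fixed points, and handle the limit separately.

\paragraph{Original Contributions}
We give a direct proof in three steps.
First, a telescoping sum reduces all trigger deviations to one inequality per pair of actions.
Second, any nonnegative combination of these inequalities is satisfied by playing, at each information set, a stationary distribution of a small Markov chain, so EAH applies.
Third, a feasible basis found at one tiny tremble size stays feasible at all smaller sizes.
No auxiliary LP variables, sequence form, or polytope of deviations is needed.
Beyond elementary linear algebra and linear programming, the only tool is the ellipsoid method.

The statement of the theorem needs care, because the definition and the algorithm of \citet{mg} describe different objects.
Theorem~\ref{thm:main} computes the object that their algorithm is built to compute, for all games and all polynomial trembles.
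We do \emph{not} prove the claim for their axiomatic definition: Theorem~\ref{thm:hard} shows that this claim is false unless $\PPAD\subseteq\mathsf{FP}$.\footnote{Complete proofs are in Appendix~\ref{app:proofs}. They use no result of \citet{mg}.}

The ingredients of our proof have known origins.
The telescoping sum is the performance-difference identity~\citep{kl}, which also underlies counterfactual regret minimization~\citep{cfr}.
Stationary distributions go back to \citet{hs}.
\citet{celli} and \citet{morrill} use them at each information set in learning algorithms, and Lemma~\ref{lem:oracle} is an offline counterpart of that idea.
Extracting a pure profile by conditional expectations is due to \citet{jlb}.
Fixing a small tremble through determinant bounds follows \citet{fg} and \citet{fgs}.
Our contribution is to combine these ideas so that the rest of the machinery can be dropped, and to prove the hardness result.

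\section{Preliminaries}

\subsection{Extensive-Form Games}

An \emph{extensive-form game} (EFG) $\Gamma$ is an explicitly given finite tree with $n$ players, chance, and perfect recall.
A leaf $z\in Z$ has rational payoffs $u_i(z)$, and $p_c(z)$ is the product of the rational chance probabilities on its path.
We write $\sigma(z)$ for the set of players' actions on that path.

Player $i$ has a set $\I_i$ of information sets (infosets).
The action sets $A(I)$ of the infosets are disjoint, and $A$ is their union.
For $J\in\I_i$, let $Z(J)$ be the set of leaves below $J$, and let $\sigma_i(J)$ be the set of player $i$'s actions leading to $J$.
For $I,J\in\I_i$, we write $I\prec J$ if $\sigma_i(J)$ contains an action of $I$.
By perfect recall, $\sigma_i(J)$ is well defined and $\prec$ is a strict partial order.

A \emph{profile} $\pi\in\Pi$ selects an action $\pi(I)$ at every infoset of every player.
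The profile $\pi[J\to b]$ is obtained from $\pi$ by selecting $b$ at $J$.

\subsection{Trembles and Perfection}

A \emph{perturbed game} imposes a positive lower bound $\eta(a)$ on the probability of each action $a$.
A PE is a limit of NEs of perturbed games whose lower bounds tend to zero.

In the algorithmic problem, each $\eta(a)$ is a rational polynomial in a parameter $\epsilon$, given by its list of coefficients.
It vanishes at $0$ and is positive for small $\epsilon>0$; for example, one may take $\eta(a)=\epsilon$.
Let $\theta(I)=1-\sum_{a\in A(I)}\eta(a)$, and call $\epsilon$ \emph{admissible} if all $\eta(a)$ and $\theta(I)$ are positive.
A player who aims at $\pi(I)$ plays $a\in A(I)$ with probability
\[
t_\pi(a)=\eta(a)+\theta(I)\,\one\{\pi(I)=a\}.
\]
When everyone aims at $\pi$, player $i$ expects
\[
U_i(\pi)=\sum_{z\in Z}u_i(z)\,p_c(z)\prod_{a\in\sigma(z)}t_\pi(a).
\]
The dependence on $\epsilon$ is left implicit.

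\subsection{Correlation in Extensive-Form Games}

A \emph{device} is a distribution $\mu$ on $\Pi$.
In the \emph{extended game} $\ext(\mu)$, chance draws $\pi\sim\mu$, and a player who reaches $I$ is told $\pi(I)$.
\emph{Obedience} is the strategy of always aiming at the recommended action.

A \emph{trigger agent}~\citep{ggm} obeys until she is recommended $a$ at $I\in\I_i$, and from then on she aims at the actions of a fixed profile $\hat\pi$.
Let $\pi^{I,\hat\pi}$ agree with $\hat\pi$ at the infosets $J\succeq I$ and with $\pi$ elsewhere.
No trigger agent gains if
\begin{equation}\label{eq:trigger}
\E_{\pi\sim\mu}\Big[\one\{\pi(I)=a\}\big(U_i(\pi^{I,\hat\pi})-U_i(\pi)\big)\Big]\le 0
\qquad\forall i,\ \forall I\in\I_i,\ \forall a\in A(I),\ \forall\hat\pi\in\Pi.
\end{equation}
At $\epsilon=0$, these inequalities are the usual description of EFCEs by trigger agents.

\paragraph{The Ellipsoid Method}
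We use the following standard result.

\begin{fact}[{\citealp[Theorem~6.4.1]{gls}}]\label{fact:gls}
Let $P\subseteq\mathbb{R}^m$ be described by rational linear inequalities, each of encoding length at most $\varphi$.
Suppose that an oracle, given a rational point, either confirms that it lies in $P$ or returns one of these inequalities that it violates.
Then a deterministic algorithm, given $m$, $\varphi$, and the oracle, finds a point of $P$ or declares $P$ empty in oracle time polynomial in $m$ and $\varphi$.
\end{fact}

\section{Two Notions of Perfect Correlation}\label{sec:notions}

Inequalities~\eqref{eq:trigger} are those in Theorem~3 of \citet{mg}.
Indeed, the leaves outside $Z(I)$ cancel, the two remaining sums are the two sides of their inequality, and mixed continuations follow by linearity.
Their trembling LP encodes these inequalities, and their algorithm returns a limit of its solutions.
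We give this object a name.

\begin{definition}\label{def:limit}
A device is a \emph{limit EFPCE} for $\eta$ if it equals $\lim_{\epsilon\downarrow0}\mu_\epsilon$, where $\mu_\epsilon$ is a device satisfying~\eqref{eq:trigger} at $\epsilon$, for all sufficiently small $\epsilon>0$.
\end{definition}

By continuity, a limit EFPCE is an EFCE.
The main theorem is the following.

\begin{theorem}\label{thm:main}
Given an $n$-player EFG with chance and polynomial trembles $\eta$, a limit EFPCE can be computed exactly in polynomial time.
The algorithm also returns a rational $\epsilon_0>0$ and the devices $\mu_\epsilon$ for all $\epsilon\in(0,\epsilon_0]$.
These are supported on a common set of at most $|A|^2+1$ profiles, with probabilities that are rational functions of $\epsilon$.
\end{theorem}

The axiomatic definition \citep[Definition~5]{mg} is different.

\begin{definition}\label{def:fixed}
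A device $\mu$ is a \emph{fixed-device EFPCE} if obedience is a PE of $\ext(\mu)$.
\end{definition}

\paragraph{Relation Between the Two Notions}
\citet{mg} pass from Definition~\ref{def:limit} to Definition~\ref{def:fixed} through their Lemma~2.
That lemma needs the same device in every perturbed game, whereas the solution of the LP varies with $\epsilon$.
The next result shows that no other polynomial-time algorithm is likely to fill this gap.

\begin{theorem}\label{thm:hard}
Computing a fixed-device EFPCE is $\PPAD$-hard, even with two players who move once, simultaneously, and without chance.
\end{theorem}

In the hard instances, every CE gives the column player the same recommendation.
Under a fixed device, her trembles are then independent of the recommended row.
All recommended rows must therefore be best responses to one common distribution, and this condition is not convex.

In such games, Definition~\ref{def:fixed} is the \emph{perfect direct} CE of \citet{dm}.
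It is known to differ from other refinements defined by limits, such as that of \citet{myerson86}; see \citet{khm}.
We know of no earlier hardness result for it.
The recent hardness result of \citet{fixedsets} concerns unrefined CEs of polytope games, where players have exponentially many strategies.

There is a second difference.
A player in $\ext(\mu)$ remembers all her recommendations, while a trigger agent uses only one (compare \citealp{zs}).
Hence \eqref{eq:trigger} does not imply that obedience is an NE of the perturbed extended game, contrary to Theorem~3 of \citet{mg}.
Appendix~\ref{app:example} gives an example, and Proposition~\ref{prop:memory} recovers the NE property at an additional cost.

\section{Local Conditions for Perturbed Games}

Fix an admissible $\epsilon$.
For $J\in\I_i$ and $b\in A(J)$, define
\[
\rho_J(\pi)=\prod_{a\in\sigma_i(J)}t_\pi(a),\qquad
V_J(\pi)=\sum_{z\in Z(J)}u_i(z)\,p_c(z)\prod_{a\in\sigma(z)\setminus\sigma_i(J)}t_\pi(a),
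\]
\[
R_{J,b}(\pi)=V_J(\pi[J\to b])-V_J(\pi).
\]
Thus $\rho_J$ is player $i$'s own contribution to the probability of reaching $J$, and $R_{J,b}$ is her counterfactual gain from aiming at $b$ there.
Perfect recall gives the one structural property we need:
\begin{equation}\label{eq:dep}
\begin{gathered}
\text{$\rho_J$ depends only on the actions selected at infosets $I\prec J$;}\\
\text{among player $i$'s infosets, $V_J$ depends only on the actions selected at $J$ and after $J$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:telescope}
If $\pi$ and $\pi'$ agree outside $\I_i$, then
$U_i(\pi')-U_i(\pi)=\sum_{J\in\I_i}\rho_J(\pi')\,R_{J,\pi'(J)}(\pi)$.
\end{lemma}

For all infosets $I\preceq J$ and actions $a\in A(I)$ and $b\in A(J)$, let
\[
g_{a,b}(\pi)=\one\{\pi(I)=a\}\,\rho_I(\pi)\,R_{J,b}(\pi).
\]
These numbers form a vector $g(\pi)\in\mathbb{R}^m$ with $m\le|A|^2$.
The inequality $\E_\mu[g_{a,b}]\le0$ says that a player who was recommended $a$ does not gain by aiming at $b$ and obeying afterwards.

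\begin{lemma}\label{lem:local}
If $\E_{\pi\sim\mu}[g(\pi)]\le0$, then $\mu$ satisfies~\eqref{eq:trigger}.
\end{lemma}

\section{Computing a Limit EFPCE in $n$-player EFGs}

By Lemma~\ref{lem:local}, it suffices to solve, for all small $\epsilon$, the system
\begin{equation}\label{eq:system}
\sum_{\pi\in\Pi}\mu(\pi)\,g(\pi)+s=0,\qquad \sum_{\pi\in\Pi}\mu(\pi)=1,\qquad \mu\ge0,\quad s\ge0,
\end{equation}
where $s\in\mathbb{R}^m$ is a vector of slacks.

\paragraph{Separation Oracle}
Multipliers $y\ge0$ for the $m$ inequalities define transition rates between the actions of each infoset.
Under a stationary distribution for these rates, the weighted gains at that infoset cancel.

\begin{lemma}\label{lem:oracle}
Given an admissible rational $\epsilon$ and a rational $y\ge0$, a profile $\pi$ with $y\cdot g(\pi)<1$ can be found in polynomial time.
\end{lemma}

\paragraph{EAH Procedure}
Running the ellipsoid method with this oracle isolates polynomially many profiles that suffice for~\eqref{eq:system}.

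\begin{lemma}\label{lem:eah}
Given an admissible rational $\epsilon$, a feasible basis of~\eqref{eq:system} can be found in polynomial time.
\end{lemma}

\paragraph{Passing to the Limit}
Whether a basis is feasible depends only on the signs of some determinants.
These are polynomials in $\epsilon$, and none of them changes sign below an explicit $\epsilon_0$ of polynomial bit length.
The whole algorithm of Theorem~\ref{thm:main} is therefore one call to Lemma~\ref{lem:eah} at $\epsilon_0$, followed by Cramer's rule.

The same proof handles players who use all their past recommendations.
A \emph{recommendation history} at $J$ is a choice of one action at each $I\preceq J$.

\begin{proposition}\label{prop:memory}
Let $L$ be the total number of recommendation histories.
In time polynomial in $L$ and the input size, one can compute $\epsilon_0$, devices $\mu_\epsilon$, and their limit, such that obedience is an NE of $\ext(\mu_\epsilon)$ perturbed by $\eta$ for every $\epsilon\in(0,\epsilon_0]$.
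\end{proposition}

This is polynomial time when, for example, each player moves a bounded number of times along every path.

\section{Discussion and Future Works}

Limits of solutions to the perturbed trigger inequalities can be computed with one run of the ellipsoid method, while perfection of a fixed device is $\PPAD$-hard.
One case between the two remains open here: the device may vary with $\epsilon$, but obedience must be an NE against players who use their whole recommendation history.
Proposition~\ref{prop:memory} solves this case in time that can be exponential in the depth of the tree.
We do not know whether polynomial time is possible in general.

\appendix

\section{An Example with Remembered Recommendations}\label{app:example}

Player 2 secretly chooses left, middle, or right, and her payoffs are all zero.
Player 1 then chooses between $b$, which pays her $2$, and $a$, which leads to a second choice among $c$, $d$, and $e$.
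Against (left, middle, right), these three actions pay $(2,0,3)$, $(0,3,0)$, and $(3,0,0)$, respectively.
Let $\eta\equiv\epsilon$, and let $\mu$ be uniform on $(a,c,\text{right})$, $(b,c,\text{left})$, and $(b,d,\text{middle})$.

Inequalities~\eqref{eq:trigger} hold for small $\epsilon$, as the following comparisons show up to terms of order $\epsilon$.
Given the recommendation $a$, $c$, or $d$, player 1 almost surely faces right, right, or middle, respectively, and obedience is her unique best plan.
Given $b$, any fixed action after $a$ is worth at most $3/2$.
This is less than the payoff $2$ of $b$, and less than the $5/2$ that obedience earns after a tremble into $a$.

However, suppose that she is told $b$, trembles into $a$, and is then told $c$.
She now knows that left was recommended, so $e$ is strictly better than $c$.
Hence obedience is not an NE of the perturbed extended game.

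\section{Proofs of Theorems and Lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:telescope}]
Only the leaves in $Z(J)$ are affected by the action selected at $J$, so every profile $\pi''$ satisfies
\[
U_i(\pi''[J\to b])-U_i(\pi'')=\rho_J(\pi'')\,R_{J,b}(\pi'').
\]
Turn $\pi$ into $\pi'$ one infoset at a time, in an order extending $\prec$.
When the turn of $J$ comes, the current profile agrees with $\pi'$ before $J$.
It agrees with $\pi$ at $J$, after $J$, and at the other players' infosets.
By~\eqref{eq:dep}, this step changes $U_i$ by $\rho_J(\pi')R_{J,\pi'(J)}(\pi)$.
Summing over the steps proves the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Apply Lemma~\ref{lem:telescope} to $\pi'=\pi^{I,\hat\pi}$.
A term vanishes unless $J\succeq I$, because otherwise $\pi'(J)=\pi(J)$.
For $J\succeq I$, we have $\rho_J(\pi')=\rho_I(\pi)\,\rho_J(\hat\pi)/\rho_I(\hat\pi)$.
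The left-hand side of~\eqref{eq:trigger} therefore equals
\[
\sum_{J\succeq I}\frac{\rho_J(\hat\pi)}{\rho_I(\hat\pi)}\;\E_{\pi\sim\mu}\big[g_{a,\hat\pi(J)}(\pi)\big]\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Write $y\cdot g=\sum_J F_J$, where $J$ ranges over all infosets and
\[
F_J(\pi)=\sum_{b\in A(J)}W_b(\pi)\,R_{J,b}(\pi),\qquad
W_b(\pi)=\sum_{I\preceq J}y_{\pi(I),b}\,\rho_I(\pi)\ge0.
\]
Draw the actions $\pi(J)\sim\beta_J$ independently, from distributions chosen below.
By~\eqref{eq:dep}, $W_b$ depends only on the infosets $I\preceq J$, while $V_J(\pi[J\to b])$ depends on none of them.
Independence gives
\begin{equation}\label{eq:flow}
\E[F_J]=\sum_{b,c\in A(J)}\beta_J(c)\,\lambda(c,b)\,(v_b-v_c),
\end{equation}
where $\lambda(c,b)=\E[W_b(\pi[J\to c])]\ge0$ and $v_b=\E[V_J(\pi[J\to b])]$.

The numbers $\lambda(c,b)$ depend only on the $\beta_I$ with $I\prec J$, so we can choose the $\beta_J$ in an order extending $\prec$.
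The finite Markov chain with rates $\lambda$ has a stationary distribution $\beta^*_J$, meaning that
\[
\sum_c\beta_J^*(c)\,\lambda(c,b)=\beta_J^*(b)\sum_c\lambda(b,c)\qquad\forall b\in A(J),
\]
and linear programming finds one.
With $\beta_J^*$ in place of $\beta_J$, the sum in~\eqref{eq:flow} is zero, whatever the $v_b$ turn out to be.

To keep bit lengths from growing along the tree, we round before moving to the next infoset.
Let $M=\sum_{i,z}|u_i(z)|$ and $D=\lfloor4|A|M\|y\|_1\rfloor+1$.
Let $\beta_J$ be a distribution whose entries are multiples of $1/D$, with $\|\beta_J-\beta_J^*\|_1\le2|A|/D$.
We have $|v_b|\le M$ and $\sum_b\lambda(c,b)\le\Lambda_J$, where $\Lambda_J$ is the sum of the $y_{a,b}$ with $b\in A(J)$.
Hence $|\E[F_J]|\le4|A|M\Lambda_J/D$.
Since $\sum_J\Lambda_J=\|y\|_1$, we get $\E[y\cdot g]<1$.

Finally, fix the actions one infoset at a time, always choosing one that does not increase the conditional expectation of $y\cdot g$.
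The resulting profile satisfies $y\cdot g(\pi)<1$.
Every function whose expectation we used is a sum of polynomially many products, and each factor of a product depends on the action at a single infoset.
All these expectations can therefore be computed exactly in polynomial time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eah}]
Apply Fact~\ref{fact:gls} to the inequalities $y\ge0$ and $y\cdot g(\pi)\ge1$ for $\pi\in\Pi$, which have polynomial encoding length.
Every query violates either a sign constraint or the inequality supplied by Lemma~\ref{lem:oracle}.
So the algorithm declares the polyhedron empty, having seen a set $S$ of polynomially many profiles.

The same run is valid for the subsystem with $y\ge0$ and $y\cdot g(\pi)\ge1$ for $\pi\in S$, so that subsystem is infeasible too.
By Farkas' lemma, some distribution $\mu$ on $S$ has $\E_\mu[g]\le0$.
Thus \eqref{eq:system}, restricted to the slacks and the profiles in $S$, is a feasible LP of polynomial size and full row rank.
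We compute a feasible basis of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the \emph{norm} of a polynomial as the sum of the absolute values of its coefficients.
It is subadditive and submultiplicative.
We use the following observation:
\begin{equation}\label{eq:sign}
\text{an integer polynomial of norm at most $K$ has constant sign on $(0,1/K]$.}
\end{equation}
Indeed, if its lowest nonzero term has degree $k$, that term has absolute value at least $\epsilon^k$, and the others total at most $(K-1)\epsilon^{k+1}<\epsilon^k$.

Let $Q$ be a common denominator of the numbers $u_i(z)p_c(z)$ and the coefficients of $\eta$.
Let $T\ge Q$ be an integer bounding the norms of all $Qu_i(z)p_c(z)$, $Q\eta(a)$, $Q\theta(I)$, and $Q(\eta(a)+\theta(I))$.
Let $h$ be the depth of the tree.
Each $g_{a,b}(\pi)$ is a signed sum of at most $2|Z|$ products, each consisting of one $u_i(z)p_c(z)$ and at most $h$ action probabilities.
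So $Q^{h+1}g_{a,b}(\pi)$ is an integer polynomial in $\epsilon$ of norm at most $C=2|Z|T^{h+1}$.
We scale $g$ by $Q^{h+1}$ in~\eqref{eq:system}, which does not change the feasible bases, and set
\[
K=(m+1)!\,C^{m+1},\qquad \epsilon_0=1/K.
\]
The number $\epsilon_0$ has polynomial bit length.
By~\eqref{eq:sign}, applied to $Q\eta(a)$ and $Q\theta(I)$, every $\epsilon\in(0,\epsilon_0]$ is admissible.

Use Lemma~\ref{lem:eah} to find a feasible basis at $\epsilon_0$; it has $m+1$ columns.
By Cramer's rule, the basic variables are ratios $\Delta_j(\epsilon)/\Delta(\epsilon)$ of determinants of order $m+1$ whose entries have norm at most $C$.
These determinants are integer polynomials of norm at most $K$.
By~\eqref{eq:sign}, they have the same signs throughout $(0,\epsilon_0]$ as at $\epsilon_0$.
The basis is therefore nonsingular and feasible on the whole interval, and by Lemma~\ref{lem:local} its solutions $\mu_\epsilon$ satisfy~\eqref{eq:trigger}.

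The determinants have polynomially bounded degree, so interpolation recovers them in polynomial time.
Let $\epsilon^k$ be the lowest power occurring in $\Delta$.
Each probability $\mu_\epsilon(\pi)=\Delta_j/\Delta$ lies in $[0,1]$, so its numerator contains no lower power.
Its limit is thus the ratio of the coefficients of $\epsilon^k$ in $\Delta_j$ and $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:memory}]
For each infoset $J$, recommendation history $\omega$ at $J$, and $b\in A(J)$, use the coordinate
\[
g_{\omega,b}(\pi)=\one\{\pi\text{ agrees with }\omega\}\,R_{J,b}(\pi).
\]
Now $m\le L|A|$.
In the proof of Lemma~\ref{lem:oracle}, $W_b(\pi)$ becomes $y_{\omega,b}$ for the history $\omega$ that agrees with $\pi$.
It is again nonnegative and depends only on the infosets $I\preceq J$.
So the proofs of Lemmas~\ref{lem:oracle} and~\ref{lem:eah} and Theorem~\ref{thm:main} apply unchanged, and they yield devices with $\E_{\mu_\epsilon}[g]\le0$.

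Every strategy of player $i$ in the perturbed extended game is a mixture of strategies that aim at one action for each pair $(J,\omega)$.
Such a strategy turns the recommended profile $\pi$ into a profile $\pi'$ for which $\pi'(J)$ and $\rho_J(\pi')$ are functions of the history at $J$.
By Lemma~\ref{lem:telescope}, its expected gain is a nonnegative combination of the numbers $\E_{\mu_\epsilon}[g_{\omega,b}]$, and so it is at most zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \emph{threshold games}~\citep{pp}.
The input is a directed graph on $\{1,\dots,k\}$ and a rational threshold $\tau\in(1/8,7/8)$.
The task is to find $p\in[0,1]^k$ such that, for every vertex $l$,
\[
\sum_{j\to l}p_j<\tau-\tfrac18\ \Longrightarrow\ p_l\ge\tfrac78,
\qquad
\sum_{j\to l}p_j>\tau+\tfrac18\ \Longrightarrow\ p_l\le\tfrac18.
\]
\citet{dfhm} prove that this is $\PPAD$-hard, and that the same holds with any positive constant below $1/6$ in place of $1/8$.

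\smallskip\noindent\emph{The game.}
Let $\delta=1/(32k^2)$.
The rows are the pairs $(j,s)$, where $j$ is a vertex and $s\in\{-1,-2\delta,2\delta,1\}$.
The columns are $\mathsf{safe}$, $\mathsf{square}$, and the triples $(l,\alpha,\gamma)$, where $l$ is a vertex and $\alpha,\gamma\in\{-1,1\}$.
At the row $r=(j,s)$, player 1 receives
\[
u_1(r,\mathsf{safe})=0,\qquad u_1(r,\mathsf{square})=-s^2,\qquad u_1(r,(l,\alpha,\gamma))=\one\{j=l\}(\alpha+\gamma s).
\]
Define a random row $\phi(r)=(l,s')$ by drawing $l$ uniformly and then drawing $s'\in\{-1,1\}$ with mean $\tau/k-\one\{j\to l\text{ and }s>0\}$.
At the column $c$, player 2 receives
\[
u_2(r,c)=\E[u_1(\phi(r),c)]-u_1(r,c)-\delta\,\one\{c\ne\mathsf{safe}\}.
\]
In particular, $u_2(r,\mathsf{safe})=0$.
Let $\mu$ be a fixed-device EFPCE, and let $x$ be its marginal on rows.

\smallskip\noindent\emph{Step 1: player 2 is always told $\mathsf{safe}$.}
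We use a dual vector in the sense of \citet{nm} and \citet{myerson97}.
Obedience is an NE of $\ext(\mu)$.
Player 2 does not gain by always playing $\mathsf{safe}$, and player 1 does not gain by playing $\phi(r)$ when told $r$.
These two facts give
\[
0\le\E_\mu[u_2]\le-\delta\,\mu(c\ne\mathsf{safe}),
\]
so $\mu(c\ne\mathsf{safe})=0$.

\smallskip\noindent\emph{Step 2: player 2's incentives.}
Put $X_l=\sum_sx(l,s)$, $Y_l=\sum_ss\,x(l,s)$, and $P_l=\sum_{s>0}x(l,s)$.
None of the four columns $(l,\alpha,\gamma)$ has positive payoff against $x$.
This says that
\[
\Big|X_l-\frac1k\Big|+\Big|Y_l-\frac1k\Big(\frac\tau k-\sum_{j\to l}P_j\Big)\Big|\le\delta.
\]
Hence $X_l>0$, and we can define $p_l=P_l/X_l\in[0,1]$.
Since $|kP_j-p_j|=p_j\,|kX_j-1|\le k\delta$, we obtain
\begin{equation}\label{eq:approx}
\Big|k^2Y_l-\Big(\tau-\sum_{j\to l}p_j\Big)\Big|\le2k^2\delta=\frac1{16}.
\end{equation}

\smallskip\noindent\emph{Step 3: perfection.}
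Obedience is a limit of NEs of perturbed versions of $\ext(\mu)$.
By Step~1, player 2 has only one infoset that is reached with positive probability.
In each of these NEs she therefore plays a completely mixed strategy $w$, independently of the recommended row.
Far enough along the sequence, each row in the support of $x$ is played, when recommended, with probability above its lower bound.
All these rows are then best responses to the same $w$.

For fixed $l$, the payoff $u_1((l,s),w)$ is an affine function of $s$ minus $w(\mathsf{square})s^2$, so it is strictly concave in $s$.
If $(l,1)$ and some $(l,s)$ with $s<0$ were both best responses, then $(l,2\delta)$ would be strictly better than both.
Thus $x(l,1)>0$ implies $p_l=1$.
Symmetrically, $x(l,-1)>0$ implies $p_l=0$.

\smallskip\noindent\emph{Step 4: $p$ solves the threshold game.}
Suppose that $\sum_{j\to l}p_j<\tau-1/8$.
By~\eqref{eq:approx}, $Y_l>1/(16k^2)=2\delta$.
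This forces $x(l,1)>0$, and so $p_l=1$.
If instead $\sum_{j\to l}p_j>\tau+1/8$, then $Y_l<-2\delta$, which forces $x(l,-1)>0$ and $p_l=0$.
Both the game and $p$ are computed in polynomial time, which completes the reduction.
\end{proof}

\end{document}
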